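\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\lcc}{lcc}
\DeclareMathOperator{\lbc}{lbc}
\DeclareMathOperator{\cl}{cl}
\newcommand{\CP}{\mathit{CP}}
\begin{document}

\begin{center}
{\Large\bf On line graphs of hypergraphs of bounded rank}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Line graphs of graphs are characterized by finitely many forbidden induced subgraphs and are easy to recognize. Neither statement remains true for hypergraphs. In this paper, we prove qualitative versions of both. First, we determine all finite sets $\mathcal F$ for which the $\mathcal F$-free graphs are line graphs of hypergraphs of bounded rank. There are exactly four obstructions: stars, cocktail party graphs, two cliques joined by a half graph, and two cliques joined by a forest. The main step extends the Kierstead--Penrice theorem on induced trees to a family of dense bipartite graphs. Second, we show that an arbitrary class has bounded rank if and only if it excludes a cocktail party graph and the linear relaxation of the rank is bounded. Third, for every fixed $k$, we give a polynomial-time algorithm that represents any given line graph of a hypergraph of rank $k$ by a hypergraph whose rank is bounded in terms of $k$. As an application, a subset of the seven forbidden graphs $\mathbb L_1,\ldots,\mathbb L_7$ for line graphs of multigraphs forces bounded rank if and only if it contains $\mathbb L_1$, $\mathbb L_3$, and $\mathbb L_7$.
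\end{abstract}

\section{Introduction}

Line graphs form one of the best understood classes defined by forbidden induced subgraphs. Beineke \cite{beineke} characterized the line graphs of simple graphs by nine forbidden graphs, and Bermond and Meyer \cite{bm} characterized those of multigraphs by seven. For hypergraphs the situation is very different. Lov\'asz \cite{lovasz} showed that no finite list characterizes the line graphs of hypergraphs of rank three, and Poljak, R\"odl, and Turz\'ik \cite{prt} showed that recognition is NP-complete for each fixed rank at least four.

Recently, Ding, Weber, and Xia \cite{dwx} examined what happens when only some of the seven graphs of Bermond and Meyer are forbidden. We denote these graphs by $\mathbb L_1,\ldots,\mathbb L_7$, as they do. They pointed out that some of the seven matter much more than others, and they determined the $\{\mathbb L_1,\mathbb L_3\}$-free graphs by a computer-assisted finite test. Their work suggests a general question: which forbidden induced subgraphs force a graph to be built like a line graph? We answer this question for every finite list of forbidden graphs, where the desired structure is that of a line graph of a hypergraph of bounded rank.

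All graphs are finite and simple, while hypergraphs may have repeated edges. The {\it rank} of a hypergraph is the largest size of an edge, and its {\it line graph} is the intersection graph of its edges. A graph is $\mathcal F$-{\it free} if none of its induced subgraphs is isomorphic to a member of $\mathcal F$. The {\it load} of a family of vertex sets is the largest number of members with a common vertex. The {\it local clique cover number} $\lcc(G)$ is the least load of a family of cliques that covers all edges of $G$. Representing each vertex by the set of cliques that contain it, we see that $G$ is the line graph of a hypergraph of rank at most $k$, where $k\ge1$, if and only if $\lcc(G)\le k$ (see \cite{jmo}). We therefore say that a class has {\it bounded rank} if $\lcc$ is bounded on it.

Every bipartite graph $B=(X,Y,E)$ comes with specified sides $X$ and $Y$, either of which may be empty. We write $B^+$ for the graph obtained from $B$ by making both sides into cliques. Our results involve the following graphs:
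\begin{itemize}
\parskip -4pt
\item the {\it star} $K_{1,n}$;
\item the {\it cocktail party graph} $\CP_n$, which is the complement of a perfect matching with $n$ edges;
\item the graph $T_n$, which consists of two disjoint cliques $\{a_0,\ldots,a_n\}$ and $\{b_0,\ldots,b_n\}$, where $a_ib_j$ is an edge if and only if $i<j$;
\item the {\it filled forests}, which are the graphs $F^+$ where $F$ is a forest with specified sides.
\end{itemize}
The graphs $T_n$ are also the exceptional graphs in a splitter theorem of \cite{dwx}. It is known that the first three families have unbounded rank, and so do graphs that are unions of two cliques \cite{jmo}. Our main result, Theorem \ref{thm:main}, shows that there are no further obstructions. {\it For a finite set $\mathcal F$, the $\mathcal F$-free graphs have bounded rank if and only if $\mathcal F$ contains an induced subgraph of a member of each of the four families.} It has the same form as the theorem of Lozin and Razgon \cite{lr} on tree-width.

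In Section 2, we show that excluding the first three families reduces the problem to graphs that are unions of two cliques. For such a graph $B^+$, the relevant parameter is the {\it local biclique cover number} $\lbc(B)$, studied in \cite{fh}. This is the least load of a family of complete bipartite subgraphs, or {\it bicliques}, that covers all edges of $B$.

In Section 3, we treat bipartite graphs, and this is the core of the paper. Kierstead and Penrice \cite{kp} proved that graphs with no $K_{s,s}$ subgraph and no induced copy of a fixed forest have bounded degeneracy; polynomial bounds were obtained in \cite{sss}. The graphs that we meet may contain arbitrarily large bicliques. We prove an analogue for them in which $\lbc$ takes the place of degeneracy.

In Section 4, we consider classes that need not be defined by finitely many forbidden graphs. We show that cocktail party graphs are the only obstacle to rounding a fractional clique cover, and we deduce an approximate recognition algorithm. Finally, in Section 5, we prove the main result and apply it to $\mathbb L_1,\ldots,\mathbb L_7$.

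We end the introduction with some notation. Let $[k]=\{1,\ldots,k\}$, and let $N[v]=N(v)\cup\{v\}$. Two sets are {\it complete} to each other if all edges between them are present. Let $B=(X,Y,E)$ be bipartite. Following \cite{fpst}, a {\it semi-ladder of order $n$} consists of $x_1,\ldots,x_n\in X$ and $y_1,\ldots,y_n\in Y$ such that
\[
x_iy_i\notin E\ \text{ for all } i,\qquad\text{and}\qquad x_iy_j\in E\ \text{ whenever } i<j.
\]
The {\it height} $h(B)$ is the largest order of a semi-ladder. Reversing the indices shows that the two sides play symmetric roles.

A {\it flat} of $X$ is an intersection of sets $N(y)$ with $y\in Y$, where the empty intersection is $X$. Flats of $Y$ are defined likewise. The least flat containing a set $S$ is denoted by $\cl(S)$. The {\it dimension} $\dim Z$ of a flat $Z$ is the largest $d$ for which there is a chain of flats $Z_0\subsetneq\cdots\subsetneq Z_d=Z$. For a graph $G$, let $D(G)$ be the bipartite graph whose sides are two copies of $V(G)$, with $u$ in the first copy adjacent to $v$ in the second if and only if $u\in N[v]$. We identify $V(G)$ with the first copy, so the flats of $V(G)$ are the intersections of closed neighborhoods.

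\begin{observation}\label{obs}
Let $B$ be a bipartite graph with $h(B)\le h$, and let $G$ be a graph.
\begin{enumerate}[label=(\arabic*)]
\parskip -4pt
\item None of $\lcc$, $\lbc$, and height increases when vertices are deleted.
\item $\lbc(B)\le\lcc(B^+)\le\lbc(B)+1$.
\item If $B^+$ is an induced subgraph of $G$, then $h(B)\le h(D(G))$.
\item Every flat of $B$ has dimension at most $h$, and is the closure of at most $h$ vertices.
\end{enumerate}
\end{observation}

The first three statements are immediate. For (4), given flats $Z_0\subsetneq\cdots\subsetneq Z_d$, choose $x_i\in Z_i-Z_{i-1}$ and then $y_i$ with $Z_{i-1}\subseteq N(y_i)$ and $x_i\notin N(y_i)$. This is a semi-ladder of order $d$. The last assertion follows by starting from $\cl(\emptyset)$ and adding one vertex at a time.

\section{Reduction to two cliques}

The goal of this section is to prove the following result.

\begin{theorem}\label{thm:reduce}
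Let $G$ be $K_{1,t}$-free with $h(D(G))\le h$. Suppose that $\lbc(B)\le c$ whenever $B^+$ is an induced subgraph of $G$. Then $\lcc(G)\le t^{2h}(c+1)$.
\end{theorem}

We first explain when the hypothesis on the height is satisfied. We use the following theorem of Frankl \cite{frankl}. If $A_1,\ldots,A_n$ and $B_1,\ldots,B_n$ are sets of size at most $k$ such that $A_i\cap B_i=\emptyset$ for all $i$ and $A_i\cap B_j\ne\emptyset$ whenever $i<j$, then $n\le\binom{2k}{k}$.

\begin{lemma}\label{lem:height}
Let $t$ and $k$ be positive integers.
\begin{enumerate}[label=(\arabic*)]
\parskip -4pt
\item There exists $h$ such that every $\{K_{1,t},\CP_t,T_t\}$-free graph $G$ satisfies $h(D(G))\le h$.
\item If $\lcc(G)\le k$, then $h(D(G))\le\binom{2k}{k}$. In particular, $\lcc(\CP_n)$ and $\lcc(T_n)$ tend to infinity with $n$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} A semi-ladder of $D(G)$ consists of vertices of $G$ with $x_i\notin N[y_i]$ for all $i$ and $x_i\in N[y_j]$ for $i<j$. These conditions imply that the $x_i$ are distinct, and that the $y_i$ are distinct.

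To prove (1), color each pair $i<j$ by recording, for each of the pairs $x_ix_j$, $y_iy_j$, $x_iy_j$, and $x_jy_i$, whether its two terms are equal, adjacent, or neither. If the order is large enough, then by Ramsey's theorem we may keep $t+2$ indices, renamed $0,\ldots,t+1$, so that all pairs have the same color. This color records no equality, since otherwise two of the $x_i$ or two of the $y_i$ would coincide. If the $x_i$ form a stable set, then $y_{t+1}$ is the center of an induced $K_{1,t}$. If the $y_i$ form a stable set, then $x_0$ is such a center. Hence both sets are cliques, and together they induce $\CP_{t+2}$ or $T_{t+1}$, a contradiction.

To prove (2), represent $G$ as the intersection graph of nonempty sets of size at most $k$, and apply Frankl's theorem to the sets that represent the $x_i$ and the $y_i$. The last assertion holds because $D(\CP_n)$ and $D(T_n)$ have height at least $n$. \hfill$\Box$\medskip

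Our main tool is a finite analogue of the decomposition of an algebraic set into irreducible components. Let $m\ge1$. A nonempty subset $A$ of one side of a bipartite graph is $m$-{\it solid} if, whenever $A$ is contained in the union of at most $m$ flats, it is contained in one of them. Equivalently, given at most $m$ flats none of which contains $A$, some vertex of $A$ avoids them all. Every singleton is $m$-solid.

\begin{lemma}\label{lem:solid}
Let $h(B)\le h$ and let $S$ be a subset of one side of $B$. Then $S$ has at most $m^h$ maximal $m$-solid subsets, and their union is $S$.
\end{lemma}

\noindent{\bf Proof.} The union is $S$ because singletons are $m$-solid. We prove by induction on $d=\dim\cl(S)$ that there are at most $m^d$ such subsets. This is clear if $S$ is empty or $m$-solid. Otherwise, $S$ is covered by at most $m$ flats $Z_i$, none of which contains $S$. Every maximal $m$-solid subset of $S$ lies in some $Z_i$, and is then a maximal $m$-solid subset of $S\cap Z_i$. Since $\cl(S\cap Z_i)\subseteq\cl(S)\cap Z_i\subsetneq\cl(S)$, each $S\cap Z_i$ has at most $m^{d-1}$ of these, and the result follows. \hfill$\Box$\medskip

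\noindent{\bf Proof of Theorem \ref{thm:reduce}.} In this proof, solid means $t$-solid in $D(G)$. We first show that every solid subset $A$ of a closed neighborhood $N[v]$ is a clique. Let $Z=\bigcap_{a\in A}N[a]$, and let $S$ be a maximal stable subset of $A-Z$. Since $v\in Z$, we have $S\subseteq N(v)$, and so $|S|\le t-1$. The set $A$ is covered by $Z$ and the flats $N[s]$ with $s\in S$. No such $N[s]$ contains $A$, because $s\notin Z$. Hence $A\subseteq Z$, which means that $A$ is a clique.

Let $\mathcal M$ be the set of inclusion-maximal solid cliques. By the previous paragraph, a member of $\mathcal M$ that contains $v$ is a maximal solid subset of $N[v]$. Thus, by Lemma \ref{lem:solid}, each vertex belongs to at most $t^h$ members of $\mathcal M$. Moreover, each maximal solid subset of $N[v]$ extends to a member of $\mathcal M$. So we may choose $\mathcal M_v\subseteq\mathcal M$ with $|\mathcal M_v|\le t^h$ whose union contains $N[v]$.

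For every unordered pair of possibly equal members $M,M'$ of $\mathcal M$, let
\[
W(M,M')=\{v\in M: M'\in\mathcal M_v\}\cup\{v\in M': M\in\mathcal M_v\}.
\]
Each vertex belongs to at most $t^{2h}$ of these sets. If $uv$ is an edge, then $u$ belongs to some $M\in\mathcal M_v$ and $v$ belongs to some $M'\in\mathcal M_u$, and so $u,v\in W(M,M')$. Finally, each $W(M,M')$ is a union of two cliques, so it induces a graph of the form $B^+$. By Observation \ref{obs}(2), this graph has a clique cover of load at most $c+1$. The union of all these covers has load at most $t^{2h}(c+1)$. \hfill$\Box$

\section{Excluding a forest}

In this section, a copy of one bipartite graph in another is required to respect the specified sides. We prove the following theorem.

\begin{theorem}\label{thm:forest}
For every forest $F$ with specified sides and every integer $h\ge0$, there exists $c$ such that every bipartite graph $B$ with $h(B)\le h$ and $\lbc(B)>c$ contains an induced copy of $F$.
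\end{theorem}

If $B$ has no $K_{s,s}$ subgraph, then $h(B)<2s$ and $|E(B)|\le s\lbc(B)|V(B)|$. Hence the theorem contains the bipartite case of the result of Kierstead and Penrice.

The proof has three steps. We first identify the vertices whose edges are cheap to cover; they play the role that vertices of small degree play in sparse graphs. If removing such vertices a bounded number of times does not exhaust one side of $B$, then we obtain a large tree-like configuration, which may have many unwanted edges. The second step is a Ramsey-type lemma for selecting levels of this configuration. In the last step, we find an induced tree on the selected levels.

\subsection{Branching vertices}

Fix $h$, and let $B=(X,Y,E)$ have height at most $h$. A vertex $x\in X$ is $k$-{\it branching} in $B$ if there are vertices $y_i\in Y$ and $x_{ij}\in X$ $(i,j\in[k])$, not necessarily distinct, with the following properties.
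\begin{enumerate}
\parskip -3pt
\item[(B1)] Every $y_i$ is adjacent to $x$. Moreover, $y_i$ is adjacent to $x_{i'j}$ if and only if $i=i'$.
\item[(B2)] For each $i$, every vertex that is adjacent to $x_{ij}$ for more than $h$ values of $j$ is adjacent to $x$.
\end{enumerate}

\begin{lemma}\label{lem:branch}
For all $h$ and $k$, there exists $M$ with the following property. If $B=(X,Y,E)$ has height at most $h$, and $X'$ is the set of vertices of $X$ that are not $k$-branching, then the edges incident with $X'$ can be covered by a family of bicliques of load at most $M$.
\end{lemma}

\noindent{\bf Proof.} Let $m=2^k+k$. A {\it block} is a pair $(P,Q)$ of $m$-solid sets $P\subseteq X$ and $Q\subseteq Y$ that are complete to each other, and that is maximal with these properties under inclusion in both coordinates. Let $n=\max\{k,2h+2,m^{2h}+1\}$, and choose $M_0$ so that every $4$-coloring of the pairs of an $M_0$-set has a monochromatic $n$-set. We first prove that a vertex $x\in X$ that lies in at least $M_0$ blocks is $k$-branching.

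Enumerate the blocks $(P_i,Q_i)$ with $x\in P_i$. Color each pair $i<j$ by recording whether $P_i$ is complete to $Q_j$ and whether $P_j$ is complete to $Q_i$. We may assume that all pairs in $[n]$ have the same color, and we discard the other blocks.

Suppose that both statements hold. Then $\bigcup_i P_i$ is complete to $\bigcup_i Q_i$. By the maximality of blocks, each $P_i$ is a maximal $m$-solid subset of the first union, and each $Q_i$ is one of the second. Lemma \ref{lem:solid} gives $n\le m^{2h}$, a contradiction. Suppose next that exactly one statement holds. After reversing the indices if necessary, $P_i$ is complete to $Q_j$ if and only if $i\le j$. For each $i\in[h+1]$, choose nonadjacent vertices $u_i\in P_{2i}$ and $v_i\in Q_{2i-1}$. They form a semi-ladder of order $h+1$, again a contradiction. Therefore, $P_i$ is complete to $Q_j$ only when $i=j$.

From now on, all indices belong to $[k]$. The vertices of $Y$ that are complete to $P_{i'}$ form a flat, and this flat does not contain $Q_i$ if $i\ne i'$. Since $Q_i$ is $m$-solid, there exists $y_i\in Q_i$ that is complete to no $P_{i'}$ with $i'\ne i$. Next, for each $i$, choose $x_{i1},\ldots,x_{ik}\in P_i$ in turn, so that $x_{ij}$ avoids
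\begin{itemize}
\parskip -4pt
\item every flat $N(y_{i'})$ with $i'\ne i$, and
\item every flat $\cl(S)$ with $S\subseteq\{x_{i1},\ldots,x_{i,j-1}\}$ that does not contain $P_i$.
\end{itemize}
This is possible because we have listed at most $m$ flats, none of which contains $P_i$. Now (B1) holds. To verify (B2), suppose that $y$ is adjacent to $x_{ij_1},\ldots,x_{ij_{h+1}}$, where $j_1<\cdots<j_{h+1}$, but not to $x$. For $0\le s\le h+1$, the flat $Z_s=\cl(\{x_{ij_1},\ldots,x_{ij_s}\})$ lies in $N(y)$, and so it does not contain $P_i$. Hence $x_{ij_{s+1}}\notin Z_s$ for every $s\le h$. It follows that $\dim Z_{h+1}>h$, contrary to Observation \ref{obs}(4). Thus $x$ is $k$-branching.

It remains to construct the cover. For each $y\in Y$ and each maximal $m$-solid subset $A$ of $N(y)$, let $y$ {\it select} one block that extends $(A,\{y\})$. For each block $(P,Q)$, take the biclique between $P\cap X'$ and the vertices that selected this block. By Lemma \ref{lem:solid}, these bicliques cover all edges incident with $X'$, and each vertex of $Y$ is in at most $m^h$ of them. Each vertex of $X'$ is in fewer than $M_0$. Hence $M=\max\{M_0,m^h\}$ satisfies the lemma. \hfill$\Box$

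\subsection{Ordered graphs}

A {\it traced graph} is a graph on $\{0,1,\ldots,\ell\}$ in which consecutive integers are adjacent. We write $[a,b]$ for an interval of integers. A {\it good path} is an induced path $d_1d_2\cdots d_p$ with $d_1<\cdots<d_p$ such that, for every $i<p$, we have $d_i\ge2$ and $d_i-2$ is not adjacent to $d_{i+1}$. A {\it weave of order $n$} consists of vertices $a_1<b_1<a_2<b_2<\cdots<a_n<b_n$ such that $a_i$ is adjacent to $b_j$ whenever $i\le j$.

Without the condition on $d_i-2$, the next lemma is an ordered form of a theorem of Galvin, Rival, and Sands \cite{grs}; see also \cite{der}. That condition is what will allow our tree to branch on both sides of $B$. To obtain it, we use a bounded-gap argument in the spirit of Brown's lemma \cite{brown}.

\begin{lemma}\label{lem:ordered}
For all positive integers $p$ and $n$, every sufficiently large traced graph has a good path on $p$ vertices or a weave of order $n$.
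\end{lemma}

\noindent{\bf Proof.} Let $\mathcal C$ be the class of traced graphs with neither, and suppose that $\mathcal C$ has arbitrarily large members. All intervals below are intervals in members of $\mathcal C$. Call $v$ a $(d,g)$-{\it vertex} if it is the last vertex of a good path on $d$ vertices contained in $[v-g,v]$. Call the pair $(d,g)$ {\it abundant} if there are arbitrarily long intervals consisting of $(d,g)$-vertices. The pair $(1,0)$ is abundant, and no pair $(p,g)$ is. Hence we may fix an abundant pair $(d,g)$ such that $(d+1,s)$ is not abundant for any $s$. An interval is {\it rich} if it consists of $(d,g)$-vertices, and it is a {\it window} if it has exactly $g+2$ vertices.

\medskip
\noindent{\bf Claim 1.} {\it For every $s$, every sufficiently long rich interval contains an interval $[v-s,v]$ such that $v$ has a neighbor in each window contained in $[v-s,v-1]$.}

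Since $(d+1,s)$ is not abundant, a sufficiently long rich interval has a vertex $v$, not among its first $s$ vertices, that is not a $(d+1,s)$-vertex. Suppose that $v$ has no neighbor in some window $J\subseteq[v-s,v-1]$. As $v-1$ is a neighbor of $v$, there is a least neighbor $w$ of $v$ with $\max J<w<v$. Then $[w-g-2,w-1]$ lies in $[v-s,v]$ and contains no neighbor of $v$. Since $w$ is a $(d,g)$-vertex, it ends a good path on $d$ vertices in $[w-g,w]$. Appending $v$ gives a good path on $d+1$ vertices in $[v-s,v]$. This contradiction proves the claim.

\medskip
\noindent{\bf Claim 2.} {\it For every $q\ge0$, every sufficiently long rich interval contains windows $J_i$ and vertices $v_i$, in the order $J_1<v_1<\cdots<J_q<v_q$, such that $v_j$ has a neighbor in $J_i$ whenever $i\le j$.}

This is trivial for $q=0$. Suppose that $s'$ vertices suffice for $q-1$, and apply Claim 1 with $s=s'+g+2$. Let $v_q=v$ and $J_q=[v-g-2,v-1]$, and find the earlier windows and vertices in the rich interval $[v-s,v-g-3]$. This proves the claim.

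\medskip
Apply Claim 2 with $q$ large. Color each pair $i<j$ by the position within $J_i$ of the first neighbor of $v_j$ in $J_i$. There are $g+2$ colors, so Ramsey's theorem gives indices $i_1<\cdots<i_{2n}$ all of whose pairs have the same color. Let $a_r$ be the vertex in this position of $J_{i_{2r-1}}$, and let $b_r=v_{i_{2r}}$. These vertices form a weave of order $n$, a contradiction. \hfill$\Box$

\subsection{Induced trees}

We use the product Ramsey theorem \cite[Section 5.1]{ramsey} in the following form. For all $\ell$, $n$, and $q$, there exists $k$ such that, for every $q$-coloring of the tuples $(e_1,\ldots,e_\ell)$ of $2$-subsets of $[k]$, there are $(n+1)$-subsets $I_1,\ldots,I_\ell$ of $[k]$ for which all tuples with $e_s\subseteq I_s$ $(s\in[\ell])$ have the same color. For a word $u$, we denote its length by $|u|$ and its $s$th letter by $u_s$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:forest}.} We may assume that $F$ is nonempty. Take two disjoint copies of $F$, and exchange the sides of the second. Join the components into a tree by paths of length two or three that respect the sides, and then attach one new leaf to every vertex. Call the resulting tree $R$. Distinct vertices of $R$ have distinct neighborhoods. Since $R$ is connected and contains $F$ with its sides in both orders, it suffices to find an induced subgraph of $B$ isomorphic to $R$.

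Let $p=|V(R)|$ and $n=\max\{p,h+1\}$. By Lemma \ref{lem:ordered}, choose $\ell=2L$ so that every traced graph on $\{0,\ldots,\ell\}$ has a good path on $p$ vertices or a weave of order $h+2$. Choose $k$ large enough, in terms of $\ell$ and $n$, for the application of the product Ramsey theorem below. Let $M$ be given by Lemma \ref{lem:branch}, and let $c=LM$.

Let $B=(X,Y,E)$ satisfy $h(B)\le h$ and $\lbc(B)>c$. Let $X_0=X$, and let $X_{i+1}$ be the set of vertices of $X_i$ that are $k$-branching in $B[X_i\cup Y]$. By Lemma \ref{lem:branch}, the edges incident with $X_i-X_{i+1}$ have a biclique cover of load at most $M$. Hence $X_L\ne\emptyset$.

We define a map $\varphi$ from the words over $[k]$ of length at most $\ell$ to $V(B)$. Map the empty word to a vertex of $X_L$. Suppose that $|w|=2s<\ell$ and $\varphi(w)\in X_{L-s}$. Take vertices $y_i$ and $x_{ij}$ showing that $\varphi(w)$ is $k$-branching in $B[X_{L-s-1}\cup Y]$, and let $\varphi(wi)=y_i$ and $\varphi(wij)=x_{ij}$. Words of even length are mapped to $X$, and words of odd length to $Y$. The map need not be injective. We write $u\sim v$ if $\varphi(u)\varphi(v)\in E$.

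Next we make this relation uniform. Given $2$-subsets $e_1,\ldots,e_\ell$ of $[k]$, a word $u$ with $u_s\in e_s$ for all $s\le|u|$ is encoded by a binary word, which tells whether each $u_s$ is the smaller or the larger element of $e_s$. Color $(e_1,\ldots,e_\ell)$ by the relation that $\sim$ induces on these binary words. The number of colors depends only on $\ell$. Take sets $I_1,\ldots,I_\ell$ from the product Ramsey theorem, and keep only the words whose $s$th letter belongs to $I_s-\{\max I_s\}$ for every $s$. Each remaining letter is the smaller element of some $2$-subset of $I_s$. Rename the remaining letters in each position as $1,\ldots,n$, preserving their order. From now on all words are over $[n]$, and the following hold.
\begin{enumerate}
\parskip -3pt
\item[(W1)] If $|w|<\ell$ is even, then $w\sim wi$ for all $i$, and $wi\sim wi'j$ if and only if $i=i'$.
\item[(W2)] If $|w|<\ell$ is even and $v\sim wij$ for some $i$ and all $j\in[n]$, then $v\sim w$.
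\item[(W3)] Whether $u\sim v$ depends only on $|u|$, $|v|$, and the signs of $u_s-v_s$ for $s\le\min\{|u|,|v|\}$.
\end{enumerate}
Here (W1) follows from (B1), and (W2) follows from (B2) because $n>h$.

\medskip
\noindent{\bf Claim 1.} {\it Let $u\sim v$ and $1\le s\le\min\{|u|,|v|\}$. If $u'$ is obtained from $u$ by replacing its $s$th letter with $v_s$, then $u'\sim v$.}

Suppose not; then $u_s\ne v_s$. Let $u^i$ and $v^i$ be obtained from $u$ and $v$ by changing the $s$th letter to $i$. By (W3), we have $u^i\not\sim v^i$ for all $i\in[n]$, while $u^i\sim v^j$ holds either for all $i<j$ or for all $i>j$. This gives a semi-ladder of order $n>h$, which proves the claim.

\medskip
Let $\Lambda$ be the graph on $\{0,\ldots,\ell\}$ in which $a$ and $b$ are adjacent if $1^a\sim1^b$, where $1^a$ is the word consisting of $a$ ones. By (W1), $\Lambda$ is a traced graph. The ends of each edge have opposite parity. By Claim 1 and (W3),
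\begin{equation}\tag{$*$}\label{star}
u\sim v\text{ implies that $|u|$ and $|v|$ are adjacent in $\Lambda$, and the converse holds if $u$ is a prefix of $v$.}
\end{equation}

\noindent{\bf Claim 2.} {\it Let $u\sim v$, where $|u|=a$, $|v|=b$, and $1\le a<b$. If $u_a\ne v_a$, then $a$ is even and $a-2$ is adjacent to $b$ in $\Lambda$.}

By Claim 1, we may assume that $u$ and $v$ agree in their first $a-1$ letters. Suppose first that $a$ is odd, so $b$ is even. By (W3), the relation $u\sim v$ is preserved when the last letter of $v$ is changed. Hence, if $b\ge a+3$, then (W2) allows us to delete the last two letters of $v$. Repeating this, we may assume that $b=a+1$. But now $u=wi$ and $v=wi'j$ with $i\ne i'$, contrary to (W1).

Thus $a$ is even. Write $u=wij$, where $|w|=a-2$. Assume that $u_a<v_a$; the other case is symmetric. By (W3), we may assume that $v_a=n$. Then $wij'\sim v$ holds for all $j'<n$ by (W3), and for $j'=n$ by Claim 1. By (W2), we have $w\sim v$, and the claim follows from \eqref{star}.

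\medskip
\noindent{\bf Claim 3.} {\it $\Lambda$ has no weave of order $h+2$.}

Suppose that $a_1<b_1<\cdots<a_{h+2}<b_{h+2}$ is a weave. All $a_i$ are adjacent to $b_{h+2}$, and all $b_j$ to $a_1$. So the $a_i$ have one parity and the $b_j$ have the other. Let $u^i=1^{a_i}$.

If the $a_i$ are odd, let $v^j$ be the word of length $b_j$ with $2$ in position $a_j$ and $1$ elsewhere. Then $u^j\not\sim v^j$ by Claim 2, and $u^i\sim v^j$ for $i<j$ by \eqref{star}. If the $b_j$ are odd, let $v^j=1^{b_j-1}2$ for $j\in[h+1]$. Then $u^{j+1}\not\sim v^j$ by Claim 2, applied with $v^j$ as the shorter word, and $u^{i+1}\sim v^j$ for $i<j$ by \eqref{star}. In both cases $B$ has a semi-ladder of order greater than $h$. This proves the claim.

\medskip
By Claim 3 and the choice of $\ell$, the graph $\Lambda$ has a good path $d_1d_2\cdots d_p$. Root $R$ at any vertex, and identify $V(R)$ with $[p]\subseteq[n]$. If $z_1\cdots z_i$ is the path of $R$ from the root to $z=z_i$, let $w(z)$ be the word of length $d_i$ with the letter $z_j$ in position $d_j$ for each $j\in[i]$, and with $1$ in all other positions.

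Consider $z,z'\in V(R)$ with $|w(z)|=d_i$, $|w(z')|=d_{i'}$, and $i\le i'$. If $i'\ne i+1$, then $w(z)\not\sim w(z')$ by \eqref{star}, since a good path is induced. Let $i'=i+1$. If $z$ is the parent of $z'$, then $w(z)$ is a prefix of $w(z')$, and so $w(z)\sim w(z')$. Otherwise the two words differ in position $d_i$. As $d_i-2$ is not adjacent to $d_{i+1}$, Claim 2 gives $w(z)\not\sim w(z')$.

We have shown that $\varphi(w(z))$ and $\varphi(w(z'))$ are adjacent in $B$ if and only if $z$ and $z'$ are adjacent in $R$. Since distinct vertices of $R$ have distinct neighborhoods, the map $z\mapsto\varphi(w(z))$ is injective. Its image therefore induces a graph isomorphic to $R$, which completes the proof. \hfill$\Box$

\section{Rounding theorems}

A {\it fractional clique cover} of $G$ assigns a weight $\lambda_Q\ge0$ to each clique $Q$, so that the cliques containing any given edge have total weight at least one. Its {\it load} is the maximum, over all vertices $v$, of the total weight of the cliques containing $v$. Let $\lcc^*(G)$ be the least possible load. Clearly $\lcc^*(G)\le\lcc(G)$.

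The gap between the two parameters can be arbitrarily large. Giving weight $2^{2-n}$ to every maximal clique of $\CP_n$ shows that $\lcc^*(\CP_n)\le2$, while $\lcc(\CP_n)$ tends to infinity. The first result of this section says that this example is the only obstacle. The second is its algorithmic counterpart.

\begin{theorem}\label{thm:fractional}
A class of graphs has bounded rank if and only if $\lcc^*$ is bounded on it and, for some $n$, all its members are $\CP_n$-free.
\end{theorem}

\begin{theorem}\label{thm:algorithm}
Let $k\ge1$ be fixed, and let $h=\binom{2k}{k}$. There is a polynomial-time algorithm that, given a graph $G$, either correctly reports that $\lcc(G)>k$, or finds a hypergraph of rank at most $((h+1)k)^h$ whose line graph is $G$.
\end{theorem}

Both theorems rest on the following lemma.

\begin{lemma}\label{lem:round}
Let $h\ge1$ and $h(D(G))\le h$. If $G$ has a fractional clique cover $\lambda$ of load at most $s$, then $\lcc(G)\le((h+1)s)^h$.
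\end{lemma}

\noindent{\bf Proof.} For an edge $e$ and a flat $Z$, let $\lambda_e(Z)$ be the total weight of the cliques $Q$ with $e\subseteq Q\subseteq Z$. Choose an inclusion-minimal flat $Z_e$ such that
\[
\lambda_e(Z_e)\ge\frac{\dim Z_e+1}{h+1}.
\]
Such a flat exists because $V(G)$ satisfies the inequality. By minimality, every flat $Z\subsetneq Z_e$ satisfies $\lambda_e(Z)<(\dim Z+1)/(h+1)\le(\dim Z_e)/(h+1)$. Hence $\lambda_e(Z_e)-\lambda_e(Z)\ge1/(h+1)$.

Give each sequence $(Q_1,\ldots,Q_h)$ of cliques the weight $\lambda_{Q_1}\cdots\lambda_{Q_h}$. Let $\mathcal S_e$ consist of the sequences such that, for each $i$, we have $e\subseteq Q_i\subseteq Z_e$, and $Q_i$ is not contained in $\cl(Q_1\cup\cdots\cup Q_{i-1})$ unless this flat equals $Z_e$. Whatever the earlier terms are, the possible choices of $Q_i$ have total weight at least $1/(h+1)$. So $\mathcal S_e$ has total weight at least $(h+1)^{-h}$. Since $\dim Z_e\le h$, every sequence in $\mathcal S_e$ satisfies
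\[
\cl(Q_1\cup\cdots\cup Q_h)=Z_e.
\]

Let $v$ be an end of $e$. Every term of such a sequence contains $v$ and lies in $N[v]$. Therefore $v\in Z_e\subseteq N[v]$. For each flat $Z$, let $K_Z$ be the set of ends of the edges $e$ with $Z_e=Z$. Then $K_Z\subseteq Z\subseteq N[v]$ for all $v\in K_Z$, so $K_Z$ is a clique. These cliques cover all edges of $G$.

Finally, fix a vertex $v$. The sequences of $h$ cliques containing $v$ have total weight at most $s^h$. They include $\mathcal S_e$ for every edge $e$ at $v$, and $\mathcal S_e\cap\mathcal S_{e'}=\emptyset$ whenever $Z_e\ne Z_{e'}$. Hence $v$ belongs to at most $(h+1)^hs^h$ of the cliques $K_Z$. \hfill$\Box$\medskip

\noindent{\bf Proof of Theorem \ref{thm:fractional}.} The forward implication follows from Lemma \ref{lem:height}(2). For the converse, we first show that $\lcc^*(T_n)$ tends to infinity. Assign the cost $1/(j-i)$ to each edge $a_ib_j$ of $T_n$. If $Q=\{a_i:i\in I\}\cup\{b_j:j\in J\}$ is a clique, then every element of $I$ is smaller than every element of $J$. Thus the $p$th largest element of $I$ and the $q$th smallest element of $J$ differ by at least $r=p+q-1$. We have $r<|Q|$, and each value of $r$ arises from at most $r$ pairs $(p,q)$. So the edges in $Q$ have total cost at most $|Q|$. For a fractional clique cover $\lambda$ of load $s$, it follows that
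\[
\sum_{d=1}^n\frac{n+1-d}{d}\le\sum_Q\lambda_Q|Q|\le(2n+2)s,
\]
and hence $s\ge(\ln n-1)/2$.

Also, $\lcc^*(K_{1,n})=n$, and $\lcc^*$ does not increase when vertices are deleted. Therefore, under the two conditions of the theorem, all members of the class are $\{K_{1,t},\CP_t,T_t\}$-free for some $t$. The result now follows from Lemmas \ref{lem:height}(1) and \ref{lem:round}. \hfill$\Box$\medskip

\noindent{\bf Proof of Theorem \ref{thm:algorithm}.} First test, by exhaustive enumeration, whether $D(G)$ has a semi-ladder of order $h+1$. If it does, then $\lcc(G)>k$ by Lemma \ref{lem:height}(2). Otherwise, Observation \ref{obs}(4) allows us to list all flats and their dimensions in polynomial time. This list contains every maximal clique $K$, since $K=\bigcap_{v\in K}N[v]$.

Introduce nonnegative variables $z_{v,K}$ and $z_{e,K}$ for each maximal clique $K$, each vertex $v\in K$, and each edge $e\subseteq K$. Consider the linear constraints
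\[
z_{e,K}\le z_{v,K}\quad(v\in e),\qquad\sum_Kz_{e,K}\ge1\quad(e\in E(G)),\qquad\sum_Kz_{v,K}\le k\quad(v\in V(G)).
\]
A clique cover of load at most $k$ yields a solution: assign each of its cliques to a maximal clique containing it, and let $z_{v,K}$ and $z_{e,K}$ count the cliques assigned to $K$ that contain $v$ and $e$, respectively. So if the system is infeasible, we report that $\lcc(G)>k$.

Otherwise, find a solution by linear programming. For each nonempty clique $Q$, let $\lambda_Q$ be the sum, over all maximal cliques $K$, of the length of the interval of values $\theta>0$ for which $\{v\in K:z_{v,K}\ge\theta\}=Q$. The cliques containing a vertex $v$ have total weight $\sum_Kz_{v,K}\le k$. Those containing an edge $uv$ have total weight $\sum_K\min\{z_{u,K},z_{v,K}\}\ge1$. Thus $\lambda$ is a fractional clique cover of load at most $k$, and it has polynomially many nonzero weights. We can therefore compute the flats $Z_e$ and the cliques $K_Z$ of Lemma \ref{lem:round} in polynomial time. They give the required hypergraph. \hfill$\Box$

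\section{Characterizing $\mathcal F$-free classes of bounded rank}

We now combine the results of Sections 2 and 3. The outcome is a finite test, which involves only the members of $\mathcal F$.

\begin{theorem}\label{thm:main}
Let $\mathcal F$ be a finite set of graphs. There exists $k$ such that every $\mathcal F$-free graph is the line graph of a hypergraph of rank at most $k$ if and only if $\mathcal F$ contains
\begin{enumerate}[label=(\arabic*)]
\parskip -4pt
\item an induced subgraph of some $K_{1,n}$,
\item an induced subgraph of some $\CP_n$,
\item an induced subgraph of some $T_n$, and
\item a filled forest.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof.} Suppose that (1)--(4) hold. Then there exist $t$ and a forest $F$ with specified sides such that every $\mathcal F$-free graph is $\{K_{1,t},\CP_t,T_t,F^+\}$-free. Let $h$ be given by Lemma \ref{lem:height}(1), and let $c$ be given by Theorem \ref{thm:forest} for $F$ and $h$. Let $G$ be $\mathcal F$-free, so that $h(D(G))\le h$. If $B^+$ is an induced subgraph of $G$, then $h(B)\le h$ by Observation \ref{obs}(3), and $B$ has no induced copy of $F$ because $G$ is $F^+$-free. Hence $\lbc(B)\le c$. By Theorem \ref{thm:reduce}, we have $\lcc(G)\le t^{2h}(c+1)$.

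Conversely, if (1), (2), or (3) fails, then all graphs $K_{1,n}$, all graphs $\CP_n$, or all graphs $T_n$ are $\mathcal F$-free. These families have unbounded rank, by Lemma \ref{lem:height}(2) and since $\lcc(K_{1,n})=n$. Suppose that (4) fails. Choose $g\ge4$ so that every member of $\mathcal F$ has at most $g$ vertices. For every $d$, there is a graph with girth greater than $g$ and average degree at least $4d$ \cite{erdos}. A largest cut of this graph gives a bipartite graph $B$ with girth greater than $g$ and $|E(B)|\ge d|V(B)|$. Every induced subgraph of $B^+$ with at most $g$ vertices is a filled forest, so $B^+$ is $\mathcal F$-free. Every biclique of $B$ with an edge is a star, and thus has fewer edges than vertices. Hence $|E(B)|\le\lbc(B)|V(B)|$, and so $\lcc(B^+)\ge\lbc(B)\ge d$. \hfill$\Box$\medskip

None of the four conditions follows from the other three. Let $3K_1$ be the edgeless graph on three vertices. The sets $\{K_3\}$, $\{3K_1,P_4\}$, $\{3K_1,C_4\}$, and $\{3K_1,\CP_3,T_3\}$ violate only (1), only (2), only (3), and only (4), respectively. The value of $k$ in our proof comes from repeated applications of Ramsey's theorem, and we have not tried to estimate it.

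Condition (4) also explains why finite characterizations stop at rank two. A rooted forest is covered by the stars that join each vertex to its children, so every filled forest satisfies $\lcc\le3$. Consequently, forbidding finitely many graphs with $\lcc>3$ never yields any bound on the rank. In contrast, the list of Bermond and Meyer does contain a filled forest. Our last result identifies the members of that list that are needed to bound the rank.

\begin{corollary}
Let $\mathcal F\subseteq\{\mathbb L_1,\ldots,\mathbb L_7\}$. Then the $\mathcal F$-free graphs have bounded rank if and only if $\{\mathbb L_1,\mathbb L_3,\mathbb L_7\}\subseteq\mathcal F$.
\end{corollary}

\noindent{\bf Proof.} In the numbering of \cite{dwx}, we have $\mathbb L_1=K_{1,3}$ and $\mathbb L_3=T_2$. The complements of $\mathbb L_2$, $\mathbb L_4$, $\mathbb L_5$, $\mathbb L_6$, and $\mathbb L_7$ are
\[
C_5+K_1,\qquad P_4+K_2,\qquad P_6,\qquad S+K_1,\qquad 3K_2+K_1,
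\]
where $+$ denotes disjoint union, and $S$ is obtained from $P_5$ by attaching a leaf to its middle vertex.

Only $\mathbb L_1$ is an induced subgraph of a star, since the other six graphs contain triangles. Only $\mathbb L_7$ is an induced subgraph of a cocktail party graph, since it is the only one whose complement has maximum degree at most one. The complement of $T_n$ is bipartite and has no induced $2K_2$. The complements of $\mathbb L_1$ and $\mathbb L_2$ are not bipartite, and those of $\mathbb L_4,\ldots,\mathbb L_7$ contain an induced $2K_2$. So only $\mathbb L_3$ is an induced subgraph of some $T_n$. Finally, $\mathbb L_3$ is a filled forest, because the edges between its two cliques form a path. The result follows from Theorem \ref{thm:main}. \hfill$\Box$

\end{document}
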